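\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\Fp}{{\mathfrak p}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ens}{\tilde{E}_{\mathrm{ns}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Isogeny descent via norms]{Isogeny Descent on Elliptic Curves via Unramified Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Miller and Stoll have described the Selmer groups of a rational isogeny of
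  prime degree $\ell > 3$ and of its dual in terms of the fields generated by
  the two kernels. We give a short proof of their theorem that needs neither
  local duality nor an explicit descent map. A point with nonsingular reduction
  is a norm from the unramified extension of degree~$\ell$, and so its Kummer
  class is represented by a unit. This argument is the same at every prime,
  including~$\ell$.
\end{abstract}

\maketitle


\section{Introduction}

Let $\phi : E \to E'$ be an isogeny of prime degree $\ell > 3$ between elliptic
curves over~$\Q$, and let $\phi'$ be its dual. The Selmer groups of $\phi$
and~$\phi'$ bound the rank of the two curves and the $\ell$-torsion in their
Shafarevich-Tate groups. Each Selmer group is cut out of a Galois cohomology
group by one condition for every prime~$p$: a class has to lie in the
\emph{local image}, the subgroup coming from $p$-adic points. To describe the
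Selmer group, one has to identify these images.

We recall the work that is closest to this note. Schaefer~\cite{Schaefer} finds
the order of the local image for any isogeny of abelian varieties and compares
the image with the group of unramified classes. Schaefer and Stoll~\cite{SchSt}
show that the two agree when $p \neq \ell$ and the Tamagawa numbers at~$p$ are
prime to~$\ell$. Fisher~\cite{Fisher} computes the Selmer groups for
$\ell = 5$ and~$7$ in the presence of a rational point of order~$\ell$.

Miller and Stoll~\cite[Theorem~7.1]{MS} allow an arbitrary kernel and write the
Selmer groups as kernels of explicit maps. They use~\cite{SchSt} to reduce to
finitely many primes, and Tate curves where $\ell$ divides a Tamagawa number.
The prime~$\ell$ then needs a separate analysis, which combines Schaefer's
formula, Tate's local duality theorem, integrality properties of a function
representing the connecting homomorphism, and explicit units
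in~$\Q_\ell(\mu_\ell)$. Gillibert and Wuthrich~\cite[\S\S\,2--3]{GW} work over
number fields, assuming that one kernel consists of rational points. They obtain
the unit condition above~$\ell$ from N\'eron models and local duality.
\v{C}esnavi\v{c}ius~\cite[\S\,2]{Ces} compares the local image with flat
cohomology when the isogeny is flat on N\'eron models, which can fail for
additive reduction at~$\ell$.

We give a simpler proof of the full theorem of Miller and Stoll, stated as
Theorem~\ref{thm} below. All primes at which the Tamagawa numbers are prime
to~$\ell$ are treated together. A norm argument puts the local image inside the
group of unit classes (Section~\ref{Idea}), and the normal basis theorem gives
the order of that group (Section~\ref{Count}). These two steps replace the result
of Schaefer and Stoll, local duality, the descent function and the cyclotomic
computation. In particular, no class field theory is used. The cases in which
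the theorem only asserts an inclusion are completed in Section~\ref{Excl},
which is not needed for the proof.

Two ingredients are shared with~\cite{MS}, and we prove both: the computation on
Tate curves, and Schaefer's formula~\cite[Lemma~3.8]{Schaefer}, which is a
comparison of volumes as in~\cite{TateBSD}. The plan of proving an inclusion and
then comparing orders occurs in \cite[Lemma~5.1]{MS} and in~\cite{GW}.
The surjectivity of the norm is a classical consequence of Lang's
theorem~\cite{Lang}, see \cite[\S\,4]{Mazur} or~\cite[Lemma~3.5]{Schaefer}, and
the structure of local units is classical as well. Our contribution is the
observation that these two facts are enough.


\section{Generalities} \label{gen}

We fix globally minimal Weierstrass equations for $E$ and~$E'$, with invariant
differentials $\omega_E$ and~$\omega_{E'}$, and we write $c_p = c_p(E)$ and
$c'_p = c_p(E')$ for the Tamagawa numbers. All dimensions are over~$\F_\ell$.

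\begin{Definition} \label{DefS}
  Let $\gamma' \in \Q^\times$ be given by
  $(\phi')^* \omega_E = \gamma' \omega_{E'}$. We put
  \[ w = v_\ell(\gamma'), \qquad
     \Sigma_1 = \{p : c_p = \ell c'_p\}, \qquad
     \Sigma_2 = \{p : c'_p = \ell c_p\} \,.
  \]
\end{Definition}

Interchanging $\phi$ and~$\phi'$ swaps $\Sigma_1$ and~$\Sigma_2$. It
replaces $w$ by~$1-w$, since $\phi' \circ \phi$ multiplies $\omega_E$ by~$\ell$.

Let $\Ens$ be the group of nonsingular points on the reduction of~$E$ modulo~$p$;
it is a connected algebraic group of dimension~$1$ over~$\F_p$. We use the
following textbook facts.
\begin{itemize}
  \item[(A)] Unless $E$ has split multiplicative reduction at~$p$, we have
    $c_p \le 4$ \cite[Theorem~VII.6.1]{Silverman}.
  \item[(B)] The curves $E$ and~$E'$ have the same Euler factors
    \cite[Theorem~11.67]{Knapp}. So they have split multiplicative reduction at
    the same primes, and $n_p = \#\Ens(\F_p)$ is the same for both.
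  \item[(C)] Let $k/\Q_p$ be finite and unramified, with residue field~$\kappa$.
    The group $E_0(k)$ of points with nonsingular reduction has a complete
    filtration by subgroups~$E_n(k)$, with Galois-equivariant isomorphisms
    \[ E_0(k)/E_1(k) \cong \Ens(\kappa), \qquad
       E_n(k)/E_{n+1}(k) \cong \kappa \quad (n \ge 1) \,.
    \]
    The first is reduction. The others are induced by $z/p^n$, where the
    parameter $z = -x/y$ maps $E_n(k)$ bijectively onto $p^n \CO_k$. Moreover,
    $\omega_E \in (1 + z \Z_p[[z]])\,dz$
    \cite[\S\S\,IV.1, IV.3, VII.2]{Silverman}.
\end{itemize}

Fix a generator $P$ of~$E[\phi]$, put $K = \Q(P)$, and define the
$\F_\ell^\times$-valued character~$\chi$ by $\sigma P = \chi(\sigma) P$.
For a Galois module killed by~$\ell$, a superscript~$(1)$ denotes the
$\chi$-eigenspace. The Weil pairing with~$P$ is a group isomorphism
$\iota : E'[\phi'] \to \mu_\ell$ satisfying
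$\sigma(\iota(T)) = \iota(\sigma T)^{\chi(\sigma)}$. For any field $k \supset \Q$,
the degree $[k(P) : k]$ is prime to~$\ell$, so restriction identifies
$H^1(k, E'[\phi'])$ with the Galois invariants of $H^1(k(P), E'[\phi'])$.
Hence $\iota$ and Kummer theory give
\begin{equation} \label{Kummer}
  E'(k)[\phi'] \cong \mu_\ell(k(P))^{(1)}, \qquad
  H^1(k, E'[\phi']) \cong \bigl(k(P)^\times/(k(P)^\times)^\ell\bigr)^{(1)} \,,
\end{equation}
compatibly with extension of~$k$. We treat these as identifications. The
connecting homomorphism $\delta : E(k) \to H^1(k, E'[\phi'])$ has
kernel~$\phi'(E'(k))$.

For each prime~$p$ we choose a prime~$\Fp$ of~$K$ above it, so that
$K_\Fp = \Q_p(P)$. We set
\[ H_p = \bigl(K_\Fp^\times/(K_\Fp^\times)^\ell\bigr)^{(1)}, \qquad
   U_p = \ker\bigl(v_\Fp : H_p \to \Z/\ell\Z\bigr), \qquad
   L_p = \delta(E(\Q_p)) \,.
\]
Thus $U_p \subset H_p$ is the group of unit classes and $L_p \subset H_p$ is the
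local image. We write $\xi_p \in H_p$ for the image of
$\xi \in (K^\times/(K^\times)^\ell)^{(1)}$. The real place imposes no condition,
since $\ell$ is odd, so
\begin{equation} \label{SelEq}
  \Sel^{(\phi')}(\Q, E') = \{\xi : \xi_p \in L_p \text{ for all $p$}\} \,.
\end{equation}

For a finite set~$S$ of primes, let $K(S, \ell) \subset K^\times/(K^\times)^\ell$
consist of the classes whose valuation is divisible by~$\ell$ at every prime not
above~$S$. Let $K(S, \ell)^*$ be the product, over the primes of~$K$ above~$S$,
of the local unit groups modulo $\ell$th powers. For disjoint $S$ and~$S'$,
localization gives a canonical map $K(S, \ell)^{(1)} \to K(S', \ell)^*$.
Its kernel is
\begin{equation} \label{KerEq}
  \{\xi : \text{$\xi_p \in U_p$ for all $p \notin S$, and
                $\xi_p$ is trivial for all $p \in S'$}\} \,.
\end{equation}
Indeed, the Galois conjugates of~$\xi$ all generate the same subgroup, so either
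condition holds at all primes above~$p$ once it holds at~$\Fp$.


\section{The basic idea} \label{Idea}

In this section $p$ is any prime, possibly~$\ell$. Let $k$ be the unramified
extension of~$\Q_p$ of degree~$\ell$, let $\tau$ be its Frobenius automorphism,
and put
\[ N = 1 + \tau + \dots + \tau^{\ell-1} \,. \]
A norm from~$k^\times$ has valuation divisible by~$\ell$. To show that a point
gives a unit class, we will therefore write it as a norm.

\begin{Lemma} \label{Norm}
  The map $N : E_0(k) \to E_0(\Q_p)$ is surjective.
\end{Lemma}

\begin{proof}
  By successive approximation, it is enough to check this on the quotients of
  the filtration in~(C). For $n \ge 1$, the induced map is the trace
  $\F_{p^\ell} \to \F_p$, which is onto. For $n = 0$, regard $\tau$ as the
  Frobenius endomorphism of~$\Ens$. Since $(\tau - 1) N = \tau^\ell - 1$ has
  finite kernel, so does~$N$, and hence $N$ is surjective on
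  $\bar{\F}_p$-points. If $NR \in \Ens(\F_p)$, then
  $(\tau^\ell - 1) R = (\tau - 1) NR = 0$, so $R \in \Ens(\F_{p^\ell})$.
\end{proof}

\begin{Lemma} \label{Units} \strut
  \begin{enumerate}
    \item If $E(\Q_p)[\phi] = 0$, then $U_p = H_p$.
    \item If $\ell \nmid c_p$, then $L_p \subset U_p$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (1) There is $\sigma \in \Gal(K_\Fp/\Q_p)$ with $\chi(\sigma) \neq 1$.
  For $\xi \in H_p$ we have
  $v_\Fp(\xi) = v_\Fp(\sigma \xi) = \chi(\sigma) v_\Fp(\xi)$ in~$\Z/\ell\Z$,
  so $v_\Fp(\xi) = 0$.

  (2) By~(1), we may assume that $P \in E(\Q_p)$. Then $\iota$ is defined
  over~$\Q_p$, so $\delta : E(k) \to k^\times/(k^\times)^\ell$ commutes
  with~$\tau$. Composing with the valuation of~$k$, we get a $\tau$-invariant
  homomorphism $\nu : E(k) \to \Z/\ell\Z$. Since $k/\Q_p$ is unramified, $\nu$
  restricts to $v_p \circ \delta$ on~$E(\Q_p)$. Now let $Q \in E(\Q_p)$. Then
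  $c_p Q \in E_0(\Q_p)$, so $c_p Q = NR$ for some $R \in E(k)$ by
  Lemma~\ref{Norm}, and
  \[ c_p \, \nu(Q) = \nu(NR) = \ell \, \nu(R) = 0 \,. \]
  Hence $\nu(Q) = 0$, which means that $\delta(Q) \in U_p$.
\end{proof}


\section{Tate curves} \label{Tate}

For $0 \neq q \in p\Z_p$, the Tate curve $T_q/\Q_p$ satisfies
$T_q(\bar{\Q}_p) \cong \bar{\Q}_p^\times/q^{\Z}$ as Galois modules. Its group of
rational points is $\Q_p^\times/q^{\Z}$, and its Tamagawa number is~$v_p(q)$.
Every elliptic curve over~$\Q_p$ with split multiplicative reduction is
isomorphic to some~$T_q$. The maps $u \mapsto u^\ell$ and $u \mapsto u$ induce
dual isogenies $T_q \to T_{q^\ell}$ and $T_{q^\ell} \to T_q$ over~$\Q_p$.
For these facts see \cite[\S\S\,V.3--V.5]{SilvermanII} and~\cite{TateRev}.
The following argument is essentially that of~\cite[\S\,4]{MS}.

\begin{Lemma} \label{Split}
  Suppose that $\ell \mid c_p c'_p$. Then either $p \in \Sigma_1$ and $L_p = H_p$,
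  or $p \in \Sigma_2$ and $L_p = 0$.
\end{Lemma}

\begin{proof}
  Since $\ell > 3$, facts (A) and~(B) allow us to write $E = T_q$ over~$\Q_p$.

  If $E[\phi] = \mu_\ell$, then we can identify $E'$ with~$T_{q^\ell}$ so that
  $\phi'$ is induced by the identity. Thus $p \in \Sigma_2$, and $L_p = 0$
  because $\phi'$ is surjective on $\Q_p$-points.

  Otherwise $E[\phi]$ is generated by an $\ell$th root~$r$ of~$q$. For each
  $\sigma \in \Gal(\bar{\Q}_p/\Q_p)$, the quotient $\sigma(r)/r$ lies in the
  trivial group $\mu_\ell \cap E[\phi]$, so $r \in \Q_p$. We can then identify
  $E'$ with~$T_r$ so that $\phi'$ is induced by $u \mapsto u^\ell$. Thus
  $p \in \Sigma_1$ and $E'[\phi'] = \mu_\ell$. The composition of
  $\Q_p^\times \to E(\Q_p)$ with~$\delta$ is the Kummer map
  $\Q_p^\times \to H^1(\Q_p, \mu_\ell)$, which is onto by Hilbert's Theorem~90.
  Hence $L_p = H_p$.
\end{proof}


\section{The size of the local image} \label{Count}

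At all other primes we know that $L_p \subset U_p$, and it remains to compare
dimensions.

\begin{Lemma} \label{Dim}
  Suppose that $\ell \nmid c_p c'_p$. Put $d = \dim E'(\Q_p)[\phi']$, and let
  $\eps = 1$ if $p = \ell$ and $\eps = 0$ otherwise. Then
  \[ \dim L_p = d + \eps w \qquad\text{and}\qquad \dim U_p = d + \eps \,. \]
\end{Lemma}

\begin{proof}
  By~(C), the Haar measure~$|\omega_E|_p$ gives $E_1(\Q_p)$ volume~$1/p$, and so
  it gives $E(\Q_p)$ volume $c_p n_p/p$. By~(B), the corresponding volume
  of~$E'(\Q_p)$ is $c'_p n_p/p$. The map~$\phi'$ locally multiplies volumes
  by~$|\gamma'|_p$, and it is $\ell^d$-to-one onto an open subgroup of
  index~$\#L_p$. Therefore
  \[ |\gamma'|_p \, c'_p = \ell^d c_p/\#L_p \,. \]
  Taking $\ell$-adic valuations gives the first formula.

  Let $W$ be the pro-$\ell$ part of the unit group of~$K_\Fp$, a finitely
  generated $\Z_\ell$-module. The order of $D = \Gal(K_\Fp/\Q_p)$
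  divides~$\ell-1$, so $W$ is the direct sum of its eigenspaces for the
  characters $D \to \Z_\ell^\times$. Exactly one of these characters reduces
  to~$\chi|_D$; let $V$ be its eigenspace. Then $V/V^\ell = U_p$, and
  $V[\ell] = \mu_\ell(K_\Fp)^{(1)}$ has dimension~$d$ by~\eqref{Kummer}. So
  \[ \dim U_p = d + \rank_{\Z_\ell} V \,. \]
  If $p \neq \ell$, then $W$ is finite. If $p = \ell$, then the logarithm and the
  normal basis theorem give isomorphisms of $D$-modules
  $W \otimes_{\Z_\ell} \Q_\ell \cong K_\Fp \cong \Q_\ell[D]$, so $V$ has rank~$1$.
\end{proof}


\section{The main result}

Let $K'$ be the splitting field of~$E'[\phi']$. The notation of
Section~\ref{gen} applies to~$K'$ with $\phi$ and~$\phi'$ interchanged.

\begin{Theorem}[Miller and Stoll] \label{thm}
  Let $\phi : E \to E'$ and $\phi' : E' \to E$ be dual isogenies of prime degree
  $\ell > 3$ between elliptic curves over~$\Q$, whose kernels have splitting
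  fields $K$ and~$K'$. With $\Sigma_1$, $\Sigma_2$ and~$w$ as in
  Definition~\ref{DefS}, put
  \begin{align*}
    S_1 &= \begin{cases}
             \Sigma_1 \cup \{\ell\}
               & \text{if $\ell \nmid c_\ell c'_\ell$, $w = 1$
                       and $E(\Q_\ell)[\phi] = 0$,} \\
             \Sigma_1 & \text{otherwise,}
           \end{cases} \\
    S_2 &= \begin{cases}
             \Sigma_2 \cup \{\ell\}
               & \text{if $\ell \nmid c_\ell c'_\ell$, $w = 0$
                       and $E'(\Q_\ell)[\phi'] = 0$,} \\
             \Sigma_2 & \text{otherwise,}
           \end{cases}
  \end{align*}
  and consider the canonical maps
  \[ \alpha : K(S_1, \ell)^{(1)} \To K(S_2, \ell)^*, \qquad
     \beta : K'(S_2, \ell)^{(1)} \To K'(S_1, \ell)^* \,.
  \]
  \begin{enumerate}
    \item We have $\Sel^{(\phi')}(\Q, E') \subset \ker \alpha$. Equality holds
          except possibly when $\ell \nmid c_\ell c'_\ell$, $w = 0$ and
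          $E'(\Q_\ell)[\phi'] \neq 0$.
    \item We have $\Sel^{(\phi)}(\Q, E) \subset \ker \beta$. Equality holds
          except possibly when $\ell \nmid c_\ell c'_\ell$, $w = 1$ and
          $E(\Q_\ell)[\phi] \neq 0$.
  \end{enumerate}
\end{Theorem}

In~\cite{MS} the curves are ordered so that $E[\phi] \subset E(\R)$. We have not
used this normalization, so we are free to interchange them.

\begin{proof}
  Interchanging $\phi$ and~$\phi'$ swaps $S_1$ and~$S_2$ and turns (1) into~(2),
  so we only prove~(1). By~\eqref{KerEq}, the kernel of~$\alpha$ is defined by
  the conditions $\xi_p \in C_p$, where $C_p = H_p$ for $p \in S_1$, $C_p = 0$ for
  $p \in S_2$, and $C_p = U_p$ for all other~$p$. In view of~\eqref{SelEq}, we
  have to compare $L_p$ with~$C_p$.

  If $\ell \mid c_p c'_p$, then $L_p = C_p$ by Lemma~\ref{Split}. So assume that
  $\ell \nmid c_p c'_p$. Then $p \notin \Sigma_1 \cup \Sigma_2$, and by Lemmas
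  \ref{Units}\,(2) and~\ref{Dim},
  \[ L_p \subset U_p \quad\text{has codimension } \eps(1 - w) \,. \]

  If $p \neq \ell$ or $w = 1$, this says that $L_p = U_p$. Here $C_p = U_p$ as
  well: we have $p \notin S_2$, and $p \in S_1$ is only possible when
  $E(\Q_p)[\phi] = 0$, in which case $H_p = U_p$ by Lemma~\ref{Units}\,(1).

  Finally let $p = \ell$ and $w \neq 1$. The codimension~$1-w$ is nonnegative,
  and by symmetry so is~$w$. Hence $w = 0$, and
  $\dim L_\ell = \dim E'(\Q_\ell)[\phi']$ by Lemma~\ref{Dim}. If this dimension
  is zero, then $\ell \in S_2$ and $L_\ell = 0 = C_\ell$. If not, we are in the
  excluded case, and $L_\ell \subset U_\ell = C_\ell$.
\end{proof}


\section{The excluded cases} \label{Excl}

The proof of Lemma~\ref{Norm} also supplies the missing condition at~$\ell$.
By symmetry, it is enough to state it for~$\phi'$. The argument follows
\cite[\S\,3]{Schaefer}; when $E'[\phi']$ consists of rational points, the result
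is contained in~\cite[\S\S\,2--3]{GW}.

\begin{Corollary}
  Suppose that $\ell \nmid c_\ell c'_\ell$, $w = 0$ and
  $E'(\Q_\ell)[\phi'] \neq 0$, and let $\Fp$ be a prime of~$K$ above~$\ell$. Then
  \[ \Sel^{(\phi')}(\Q, E')
       = \{\xi \in \ker \alpha :
           \text{$K_\Fp(\sqrt[\ell]{\xi})/K_\Fp$ is unramified}\} \,.
  \]
\end{Corollary}

\begin{proof}
  By the proof of Theorem~\ref{thm}, we only need to identify the
  one-dimensional space~$L_\ell$. We use the notation of Section~\ref{Idea} with
  $p = \ell$. On each of the finite groups $E'_n(k)/E'_{n+1}(k)$, the proof of
  Lemma~\ref{Norm} shows that the image of~$N$ is the kernel of~$\tau - 1$.
  Comparing orders, we see that the kernel of~$N$ is the image of~$\tau - 1$.
  By successive approximation, the latter statement also holds on~$E'_0(k)$.

  A generator $P'$ of~$E'[\phi']$ lies in~$E'_0(\Q_\ell)$, since
  $\ell \nmid c'_\ell$, and $NP' = \ell P' = 0$. So $P' = \tau R - R$ with
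  $R \in E'_0(k)$. Then $\phi'(R) \in E(\Q_\ell)$, and $\delta(\phi'(R))$ is the
  nonzero homomorphism $\sigma \mapsto \sigma R - R$, whose kernel has fixed
  field~$k$. It corresponds to a generator $\xi_0$ of~$L_\ell$ such that
  $K_\Fp(\sqrt[\ell]{\xi_0}) = k K_\Fp$ is the unramified extension of~$K_\Fp$ of
  degree~$\ell$. We have $\mu_\ell \subset K_\Fp$ by~\eqref{Kummer}, so by Kummer
  theory the powers of~$\xi_0$ are exactly the classes whose $\ell$th roots
  generate an unramified extension.
\end{proof}


\end{document}
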